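\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\ii{\sqrt{-1}\,}

\begin{document}

\title[Integral ellipsoids and Hirzebruch surfaces]{The shape invariant of integral ellipsoids via Hirzebruch surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hind and Zhang determined the area classes of Lagrangian tori in the ellipsoid $E(a,b)$ when $b/a\geq 2$ is an integer. We give a short proof of their theorem. It stretches the neck of closed holomorphic spheres in a Hirzebruch surface, and it uses neither embedded contact homology nor gluing.
\end{abstract}

\maketitle

\section{Introduction}

The shape invariant of Sikorav \cite{Sik89} and Eliashberg \cite{Eli91} records which area classes occur among the Lagrangian tori in a domain. Hind and Opshtein \cite{HO20} computed it for four-dimensional balls and polydisks, and Hind and Zhang \cite{HZ20} computed it for the ellipsoids
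\[ E(a,b)=\left\{(z_1,z_2)\in\C^2 \,\Big|\, \frac{r_1}{a}+\frac{r_2}{b}<1\right\},\qquad r_i=\pi|z_i|^2, \]
with $b/a\in\N_{\geq2}$. This paper derives the ellipsoid computation from the basic theory of holomorphic spheres and the compactness theorem of symplectic field theory (SFT).

For an embedded Lagrangian torus $L\subset\C^2$ and a class $e\in H_1(L;\Z)$, let $\Omega(e)$ and $\mu(e)$ be the symplectic area and the Maslov index of a disk with boundary $e$. We write $L(w_1,w_2)\hookrightarrow Y$ if the domain $Y\subset\C^2$ contains such a torus with an integral basis $(e_1,e_2)$ of $H_1(L;\Z)$ satisfying $\mu(e_i)=2$ and $\Omega(e_i)=w_i$. The torus need not be Hamiltonian isotopic to a product. The {\it reduced shape invariant} is
\[ {\rm Sh}^+(Y)=\{(w_1,w_2)\in\mathcal C \mid L(w_1,w_2)\hookrightarrow Y\}, \]
where $\mathcal C=\{0<2w_1\leq w_2\}\cup\{0<w_1=w_2\}$.

\subsection{Main results}

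\begin{theorem}[Hind--Zhang]\label{thm-1}
If $b/a\in\N_{\geq2}$, then
\[ {\rm Sh}^+(E(a,b))=\left(\left\{\frac{w_1}{a}+\frac{w_2}{b}<1\right\}\cup\left\{w_1<\frac a2\right\}\right)\cap\mathcal C. \]
\end{theorem}

We prove it in the following normalized form.

\begin{theorem}\label{thm-2}
Let $b=ka$ with $k\in\N_{\geq2}$.
\begin{enumerate}
\item $L(1,1)\hookrightarrow E(a,b)$ exactly when $k+1<b$.
\item For $x\geq2$, $L(1,x)\hookrightarrow E(a,b)$ exactly when $k+x<b$ or $a>2$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-1}, assuming Theorem \ref{thm-2}]
Rescale so that $(w_1,w_2)=(1,x)$. The two inequalities in Theorem \ref{thm-1} become $k+x<b$ and $a>2$. When $x=1$, the second implies the first.
\end{proof}

\subsection{Discussion}
The following remarks compare the proof with earlier work.

\medskip

\noindent (i) The proof in \cite{HZ20} uses punctured curves in the cobordism between $E(a,b)$ and a thin ellipsoid. They are produced by embedded contact homology and an inductive obstruction bundle gluing. A separate compactness theorem and long index estimates for multiple covers are then needed to control them. None of these steps occurs below.

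\medskip

\noindent (ii) The non-monotone obstruction also follows from an intersection theorem of Hind and Kerman \cite{HK26}, as extended to arbitrary tori by Hind and Zhang \cite[Theorem A]{HZ26}. That route gives more, since it covers all real ratios $b/a\geq2$, which our argument does not. It also takes more. The argument of \cite{HK26} uses finite energy foliations adapted to two tori, curves of high degree, blow-ups and blow-downs, and the nearby Lagrangian theorem for $T^*\mathbb T^2$.

\medskip

\noindent (iii) Several ideas are borrowed. Our spheres are closed analogues of the curves in \cite{HZ20}, and the final comparison of areas and indices follows \cite{HO20,HZ20}. Cieliebak and Mohnke \cite{CM18} introduced the use of a tangency condition to force many ends, and the monotone case is essentially their argument. For the relation between tangency conditions and thin ellipsoids, see McDuff and Siegel \cite{MSi21}. The almost complex structures near the torus, Lemma \ref{lem-index} and the analysis of broken fibers come from Dimitroglou Rizell, Goodman and Ivrii \cite{DGI16}. Sections of high degree are also played against a broken ruling in \cite{HK26}. The tori in subsection \ref{ssec-ex} are a version, in explicit coordinates, of the folded tori of \cite{HO20,HZ20}. The only results on holomorphic curves that we quote are (A)--(D) in subsection \ref{ssec-sft} and the similarity principle.

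\subsection{Outline of the proof of Theorem \ref{thm-2}}
We close up the ellipsoid to a Hirzebruch surface by adding a fiber and a section $N$ of self-intersection $-k$. Letting point constraints collide gives holomorphic sections that are tangent to high order to a small holomorphic disk centered on $L$. When the neck is stretched along $L$, such a section falls into a piece near $L$ and a number of disks. Counting the zeros of a $1$-form shows that there are many disks. If each has positive Maslov index, then each has Maslov index $2$, and their areas give the obstruction.

Only a copy of $N$ in the limit can spoil the positivity of the indices. We exclude it by finding a fiber which would then meet the section twice. This observation takes the place of the index estimates in \cite{HZ20}.

\section{Compactification}\label{sec-comp}

Until the end of subsection \ref{ssec-obs} we fix $b=ka$, a Lagrangian torus $L\subset E(a,b)$, and a basis $(e_1,e_2)$ of $H_1(L;\Z)$ with Maslov indices $(2,2)$ and areas $(1,x)$.

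Choose $a'<a$ such that $r_1<a'$ on $L$. Let $(X,\omega)$ be the toric manifold whose moment polygon is the trapezoid
\[ \{0\leq r_1\leq a',\ \ r_2\geq0,\ \ kr_1+r_2\leq b\}. \]
This is the $k$-th Hirzebruch surface. Let $N$ and $F_\infty$ be the spheres over the edges $r_1=a'$ and $kr_1+r_2=b$. Their complement is the convex domain $E(a,b)\cap\{r_1<a'\}$, which contains $L$. Let $F=[F_\infty]$, and let $S$ be the class of the sphere over the edge $r_1=0$. Then
\begin{gather*}
F\cdot F=0,\qquad S\cdot F=1,\qquad S\cdot S=k,\qquad [N]=S-kF,\\
\omega(F)=a',\qquad \omega(S)=b,\qquad c_1(F)=2,\qquad c_1(S)=k+2.
\end{gather*}
Filling $e_1$ and $e_2$ by disks in the convex domain, we regard them as classes in $H_2(X,L)$. Every $B\in H_2(X,L)$ can then be written uniquely as
\[ B=\kappa S+mF+je_1+\ell e_2. \]
We view $\kappa,m,j,\ell$ as integer-valued homomorphisms on $H_2(X,L)$. Note that $\kappa(B)=B\cdot F_\infty$ and $m(B)=B\cdot N$, and that
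\begin{equation}\label{eq-area}
\omega(B)=b\kappa+a'm+j+x\ell,\qquad \tfrac12\mu(B)=(k+2)\kappa+2m+j+\ell.
\end{equation}

For the obstruction in Theorem \ref{thm-2}(2), we have to derive a contradiction from
\begin{equation}\label{eq-hyp}
a'<2\leq x\qquad\mbox{and}\qquad b\leq k+x.
\end{equation}

\begin{lemma}\label{lem-sign}
Assume \eqref{eq-hyp}, and let $B$ satisfy $\omega(B)>0$ and $m(B)\geq0$.
\begin{enumerate}
\item If $\mu(B)=2$ and $\kappa(B)\in\{0,1\}$, then $\ell(B)\geq0$.
\item If $\mu(B)=0$ and $\kappa(B)=0$, then $\ell(B)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Eliminating $j$ from \eqref{eq-area} gives
\begin{align*}
0<\omega(B)&=\tfrac12\mu(B)-(2-a')m+(b-k-2)\kappa+(x-1)\ell\\
&\leq\tfrac12\mu(B)+(x-2)\kappa+(x-1)\ell.
\end{align*}
The last line is at most $(x-1)(1+\ell)$ in case (1), and equals $(x-1)\ell$ in case (2).
\end{proof}

\section{SFT and Fredholm index}

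\subsection{SFT background}\label{ssec-sft}
Take coordinates $(\theta,p)\in(\R/\Z)^2\times\R^2$ on $T^*L$ in which $e_i$ is the $\theta_i$-circle and the symplectic form is $\sum dp_i\wedge d\theta_i$. Let $V=\{|p|<\delta\}\subset X$ be a Weinstein neighborhood of $L$ whose closure misses $N\cup F_\infty$. The Reeb flow on $\{|p|=1\}$ is $\dot\theta=p$, $\dot p=0$. Its closed orbits correspond to the oriented closed geodesics of the flat torus $L$, and none of these is contractible.

Fix a smooth positive function $\rho$ of $|p|$ which equals $1$ near $p=0$ and equals $|p|$ for $|p|\geq\delta/2$. Define compatible almost complex structures by
\[ J_{\rm bot}\,\partial_{\theta_i}=-\rho\,\partial_{p_i}\ \mbox{ on } T^*L,\qquad J_{\rm cyl}\,\partial_{\theta_i}=-|p|\,\partial_{p_i}\ \mbox{ on } T^*L\setminus L. \]
The second is cylindrical. In particular it is invariant under the dilations $\psi_n(\theta,p)=(\theta,np)$. Let $J_{\rm top}$ be a compatible almost complex structure on $X\setminus L$ which equals $J_{\rm cyl}$ on $V\setminus L$, makes $N$ and $F_\infty$ holomorphic, and is generic on
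\[ U=X\setminus(\overline V\cup N\cup F_\infty). \]
The neck-stretching sequence $J_n$ on $X$ equals $J_{\rm top}$ outside $V$ and $\psi_n^*J_{\rm bot}$ on $V$. When we discuss $J_n$-holomorphic curves, we always use $\psi_n$ to identify $(V,J_n)$ with the subset $\{|p|<n\delta\}$ of $(T^*L,J_{\rm bot})$.

We use the following standard facts.

\medskip

\noindent (A) {\it Existence} (\cite{Gro85,McD90}, \cite[Chapter 7]{MS12}). Let $A=F$, or $A=S+MF$ with $M\geq0$. For any compatible $J$ on $X$, some stable $J$-holomorphic curve of genus $0$ in class $A$ passes through any $A\cdot A+1$ given points. Indeed, for the toric complex structure there is exactly one such curve through general points, and it is a regular embedded sphere. So the Gromov--Witten invariant is $1$.

\medskip

\noindent (B) {\it Intersections} (\cite[Section 2.6 and Appendix E]{MS12}). Two nonconstant proper holomorphic curves with connected domains and different images meet in isolated points. Each such point has positive local intersection number, so it persists under uniformly small perturbations. A simple holomorphic sphere in a class $A$ with $c_1(A)=A\cdot A+2$ is embedded. The classes $F$ and $S+mF$ satisfy this equation.

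\medskip

\noindent (C) {\it Compactness} (\cite{BEHWZ03,CM05}; see \cite[Section 2]{DGI16} for tori). Let $u_n:S^2\to X$ be $J_n$-holomorphic spheres in a fixed class $A\neq0$, with $u_n(0)=q$ for a fixed $q\in T^*L$. Then a subsequence converges to a {\it building}. This is a finite tree whose vertices are holomorphic spheres of finite energy, possibly punctured. Each lies in the top level $(X\setminus L,J_{\rm top})$, in an intermediate level $(T^*L\setminus L,J_{\rm cyl})$, or in the bottom level $(T^*L,J_{\rm bot})$. An edge is either a node within one level, or a pair of punctures in consecutive levels that are asymptotic to the same closed Reeb orbit. The convergence is uniform away from the punctures, and smooth away from the punctures and nodes. The marked point $0$ is sent to $q$ in the bottom level.

By the {\it curves} of a building we mean its nonconstant spheres, and we call those not in the top level {\it lower} curves. Each top curve compactifies to a surface with boundary on $L$, and so has a class in $H_2(X,L)$. These classes have positive area, and their sum is $A$. We give lower curves the class $0$. For a curve $v$ with $s$ punctures we put $\chi(v)=2-s$. We call $v$ a plane if $s=1$ and a cylinder if $s=2$.

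\medskip

\noindent (D) {\it Transversality} (\cite[Section 3]{DGI16}). If the asymptotic orbits are free to move in their families, the Fredholm index of a top curve $v$ is $\mu(v)-\chi(v)$. Since $J_{\rm top}$ is generic on $U$, this index is nonnegative when $v$ is simple and meets $U$.

\medskip

By (B) and $F\cdot F=0$, every top curve and every $J_n$-holomorphic sphere $v$ satisfies
\begin{equation}\label{eq-pos}
\kappa(v)\geq0,\qquad\mbox{and}\qquad m(v)\geq0\ \mbox{ unless $v$ covers $N$}.
\end{equation}

\subsection{An index inequality}

\begin{lemma}\label{lem-index}
If a curve $v$ of a building does not cover $N$, then $\mu(v)\geq\chi(v)$. Every plane is a top curve with $\mu\geq2$.
\end{lemma}

\begin{proof}
A lower curve has at least two punctures, because $T^*L$ is exact and no closed geodesic is contractible. So $\chi(v)\leq0=\mu(v)$.

A top curve cannot lie in $\overline V$, since there $\omega$ has a primitive vanishing on $L$. So a simple top curve other than $N$ and $F_\infty$ meets $U$, and (D) gives the inequality. It also holds for $F_\infty$, where $\mu=4$. If $v$ is an $r$-fold cover of a simple curve $v'\neq N$, then $\mu(v)=r\mu(v')\geq r\chi(v')\geq\chi(v)$ by the Riemann--Hurwitz formula. For a plane we get $\mu\geq1$, and $\mu$ is even.
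\end{proof}

\subsection{Curves near the torus}
For $\tau\in\{\sqrt2,-\sqrt2\}$ put
\[ P=p_1+\tau p_2,\qquad \Theta=d\theta_1+\tau\,d\theta_2. \]
The form $\rho^{-1}dP+\ii\Theta$ has type $(1,0)$ for $J_{\rm bot}$. Near the point $o=(0,0)\in T^*L$, it is the differential of the holomorphic function
\[ h_\tau=(p_1+\ii\theta_1)+\tau(p_2+\ii\theta_2). \]
On a closed Reeb orbit $p$ has rational direction, so $P\neq0$. Since $\dot\theta=p$, the $1$-form $P\,\Theta$ is therefore positive along every closed Reeb orbit.

\begin{lemma}\label{lem-ends}
Let $\Sigma\subset S^2$ be a compact connected surface with $T\geq1$ boundary circles and with $0$ in its interior. Let $u:\Sigma\to T^*L$ be $J_{\rm bot}$-holomorphic, with $u^*(P\,\Theta)$ positive along $\partial\Sigma$. Suppose that $u(0)=o$ and that $h_\tau\circ u$ vanishes to order at least $d$ at $0$.
\begin{enumerate}
\item We have $T\geq d+1$.
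\item If the boundary circles have classes $j_1e_1,\dots,j_Te_1$, then $\sum_{j_i>0}j_i\geq d$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $(1,0)$-form $\phi=u^*(\rho^{-1}dP+\ii\Theta)$ satisfies
\[ d\phi=-d\log(\rho\circ u)\wedge{\rm Re}\,\phi. \]
So locally $\phi=g\,dz$ with $|\bar\partial g|\leq{\rm const}\cdot|g|$. On the tangent vector of $\partial\Sigma$, the value of $\phi$ has nonzero imaginary part. In particular $\phi\not\equiv0$. By the similarity principle \cite[Section 2.3]{MS12}, $g$ is locally a holomorphic function times a nowhere zero continuous function. Hence the zeros of $\phi$ are isolated and have positive multiplicity.

The value of $\phi$ on the tangent vector is never real, so it has winding number $0$ along each boundary circle. The total multiplicity of the zeros is therefore $-\chi(\Sigma)=T-2$. Near $0$ we have $\phi=d(h_\tau\circ u)$, which vanishes to order at least $d-1$. Thus $T-2\geq d-1$.

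(2) The boundary circles generate $H_1(\Sigma)$, so $\theta_2\circ u$ lifts to a real function $y$ with $y(0)=0$. Consider
\[ G=(P\circ u,\ \theta_1\circ u+\tau y):\Sigma\to\R\times\R/\Z. \]
The $i$-th boundary circle winds $j_i$ times around this cylinder. By the boundary hypothesis, it stays in the half of the cylinder where the first coordinate has the sign of $j_i$. So the degree of $G$ over points near $(0,0)$ is $\sum_{j_i>0}j_i$.

The map $G$ pulls the area form back to $(\rho\circ u)\,{\rm Re}\,\phi\wedge{\rm Im}\,\phi\geq0$, so all preimages of a regular value count positively. Near $0$, $G$ is the nonconstant holomorphic function $h_\tau\circ u$. Hence a regular value near $(0,0)$ has at least $d$ preimages.
\end{proof}

\begin{lemma}\label{lem-flat}
If all asymptotic geodesics of a lower curve $v$ are parallel to $e_1$, then $\theta_2$ is constant on $v$.
\end{lemma}

\begin{proof}
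As above, $\theta_2\circ v$ lifts to a real function $y$, which has a limit at each puncture. Suppose $y$ is not constant. Then it attains a regular value different from these limits, and the corresponding level set contains a circle. The Cauchy--Riemann equation says that $d(p_2\circ v)$ is nonzero on $\ker dy$ wherever $dy\neq0$. So the restriction of $p_2\circ v$ to the circle has no critical point, which is absurd.
\end{proof}

\section{Sections and fibers}

\subsection{Tangent sections}
Fix $n$. A nonconstant $J_n$-holomorphic sphere with $\kappa=0$ represents a positive multiple of $F$. So by \eqref{eq-pos}, a stable curve in class $F$ has just one nonconstant component. By (A) and (B), every point of $X$ then lies on an embedded $J_n$-holomorphic sphere in class $F$, which we call a {\it fiber}. Since $F\cdot F=0$, distinct fibers are disjoint, and every nonconstant sphere with $\kappa=0$ covers a fiber.

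\begin{lemma}\label{lem-section}
For all $n$ and all integers $M\geq0$, there are $\tau\in\{\pm\sqrt2\}$, an integer $0\leq m\leq M$, and a $J_n$-holomorphic sphere $u$ in class $S+mF$ with $u(0)=o$, such that $h_\tau\circ u$ vanishes to order at least $k+1+M+m$ at $0$.
\end{lemma}

\begin{proof}
Let $\Delta$ be a small closed disk around $o$ in $\{h_\tau=0\}$. The two values of $\tau$ give different complex tangent lines at $o$. So we can choose $\tau$ such that $\Delta$ is transverse to the fiber through $o$.

By (A), a stable curve in class $S+MF$ passes through any $k+1+2M$ distinct points of $\Delta$. Let these points tend to $o$, and let $C$ be a Gromov limit of the curves. By \eqref{eq-pos}, $C$ consists of one sphere $u$ with $\kappa(u)=1$, and of covers of fibers. The sphere $u$ is simple, hence embedded. Its class is $S+mF$, where either $m\geq0$, or $u=N$ and $m=-k$. The covers of fibers have total degree $M-m\geq0$.

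If $u$ contains a neighborhood of $o$ in $\Delta$, then $u\neq N$ and we are done. Otherwise, shrink $\Delta$ so that $C\cap\Delta=\{o\}$. The approximating curves eventually miss $\partial\Delta$, and by (B) their intersection number with $\Delta$ is at least $k+1+2M$. The same is then true of $C$. The covers of fibers contribute at most $M-m$, so $u$ contributes at least $k+1+M+m>0$. In particular $u$ passes through $o$, so $u\neq N$ and $m\geq0$. Parametrize $u$ so that $u(0)=o$. Since $u$ is embedded, its contribution is the order of vanishing of $h_\tau\circ u$ at $0$.
\end{proof}

\subsection{Limits of fibers}
For $q\in T^*L$, let $\Gamma_q\subset L$ be the geodesic $\{\theta_2=\theta_2(q)\}$.

\begin{lemma}\label{lem-fiber}
Assume \eqref{eq-hyp}. In any limit building of the $J_n$-holomorphic fibers through $q$, every curve has a puncture whose asymptotic geodesic covers $\Gamma_q$.
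\end{lemma}

\begin{proof}
The classes of the top curves add up to $F$. So by \eqref{eq-pos}, each has $\kappa=0$, none covers $N$, and each has $m\geq0$.

The curves, joined along their paired punctures, form a forest. If it has $c$ trees, then $\sum_v\chi(v)=2c$. Some bottom curve passes through $q$. It has at least two punctures, so its tree has at least two leaves, and these are planes. By Lemma \ref{lem-index},
\[ 4=\mu(F)=2c+\sum_v\big(\mu(v)-\chi(v)\big)\geq 2c+\#\{\mbox{planes}\}\geq4. \]
Thus equality holds throughout. The curves form a single chain, with a plane of Maslov index $2$ at each end and cylinders of Maslov index $0$ in between.

By Lemma \ref{lem-sign}, the planes have $\ell\geq0$ and any top cylinder has $\ell>0$. Since $\ell(F)=0$, all the cylinders are lower curves and both planes have $\ell=0$. Hence all asymptotic geodesics in the chain are parallel to $e_1$. By Lemma \ref{lem-flat}, $\theta_2$ is constant on each cylinder. Adjacent curves share a geodesic and one cylinder contains $q$, so all these geodesics cover $\Gamma_q$.
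\end{proof}

\section{Proof of Theorem \ref{thm-2}}

\subsection{Obstruction}\label{ssec-obs}
Fix $M\geq0$, to be chosen below, and let $u_n$ be the spheres given by Lemma \ref{lem-section}. Pass to a subsequence along which $\tau$ and $m$ are constant and $u_n$ converges to a building $\mathbf u$. Put
\[ A=S+mF,\qquad d=k+1+M+m. \]

Let the {\it core} of $\mathbf u$ be the largest subtree of bottom spheres that contains the marked point, and let $T$ be its number of punctures. Removing the core leaves $T$ {\it branches}, one for each puncture. Let $A_i\in H_2(X,L)$ be the total class of the $i$-th branch.

Cut each end of the core along a circle so far out that $P\,\Theta$ is positive along it. For large $n$, the corresponding circles divide the domain of $u_n$ into $T$ disks and a surface $\Sigma_n\ni0$ which is mapped into $V$. Lemma \ref{lem-ends} applies to $u_n|_{\Sigma_n}$, and the $i$-th disk represents $A_i$ in $H_2(X,V)\cong H_2(X,L)$. We obtain
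\begin{equation}\label{eq-disks}
T\geq d+1,\qquad \sum_iA_i=A,\qquad \omega(A_i)>0,\qquad m(A_i)\geq0,\qquad \kappa(A_i)\in\{0,1\}.
\end{equation}
Here $\omega(A_i)>0$ because $\partial A_i\neq0$ forces the branch to contain a top curve. The last two properties hold because $u_n$ meets $N$ and $F_\infty$ positively and $\kappa(A)=1$.

\begin{proof}[Proof of the obstruction in Theorem \ref{thm-2}(1)]
Let $x=1$ and take $M=0$. Then $A=S$ and $T\geq k+2$. By \eqref{eq-disks}, all but one of the $A_i$ have $\kappa=m=0$. By \eqref{eq-area}, their areas are positive integers. The remaining class also has positive area, so $b=\omega(S)>k+1$.
\end{proof}

\begin{proof}[Proof of the obstruction in Theorem \ref{thm-2}(2)]
Suppose that $x\geq2$, $a\leq2$ and $b\leq k+x$. Then \eqref{eq-hyp} holds. Choose $M$ with $(2-a')M\geq2b$. Since $m\leq M$,
\begin{equation}\label{eq-large}
\omega(A)=b+a'm\leq\frac{2-a'}{2}(M+m)+\frac{a'}{2}(M+m)=M+m<d.
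\end{equation}

\medskip

\noindent{\it Step 1: some $\ell(A_i)$ is nonzero.} Suppose not. Then the boundary circles of $\Sigma_n$ have classes $-j(A_i)e_1$. The integers $j(A_i)$ add up to $0$, so Lemma \ref{lem-ends}(2) shows that the positive ones add up to at least $d$. By \eqref{eq-area} and \eqref{eq-disks}, $\omega(A_i)\geq\max\{j(A_i),0\}$. Summing gives $\omega(A)\geq d$, contrary to \eqref{eq-large}.

\medskip

\noindent{\it Step 2: no curve of $\mathbf u$ covers $N$.} By Step 1, $\theta_2$ is nonconstant on some curve of the core. Choose a point $q$ on this curve such that none of the finitely many asymptotic geodesics of $\mathbf u$ covers $\Gamma_q$. After passing to a subsequence, the $J_n$-holomorphic fibers $f_n$ through $q$ converge to a building $\mathbf f$. By Lemma \ref{lem-fiber}, no curve of $\mathbf f$ has the same image as a curve of $\mathbf u$. So by (B), every intersection point of $\mathbf u$ and $\mathbf f$ in the top or bottom level is a limit of intersection points of $u_n$ and $f_n$.

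One such point is $q$. Since $F\cdot N=1$, some top curve of $\mathbf f$ meets $N$. If a curve of $\mathbf u$ covered $N$, there would thus be a second such point, on $N$. For large $n$, the spheres $u_n$ and $f_n$ would meet both inside and outside $V$. This contradicts (B), because $A\cdot F=1$.

\medskip

\noindent{\it Step 3: every $\ell(A_i)$ is zero.} The curves of the $i$-th branch, joined along their paired punctures, form a forest with $c_i\geq1$ trees. Exactly one of their punctures is paired with the core. By Step 2, Lemma \ref{lem-index} applies to all these curves, so
\[ \mu(A_i)\geq\sum_v\chi(v)=2c_i-1>0. \]
Hence $\mu(A_i)\geq2$ for every $i$. On the other hand,
\[ \sum_i\mu(A_i)=\mu(A)=2(k+2+2m)\leq2(d+1)\leq2T. \]
So $\mu(A_i)=2$ for every $i$. Now Lemma \ref{lem-sign}(1) and \eqref{eq-disks} give $\ell(A_i)\geq0$. These integers add up to $\ell(A)=0$, so they all vanish. This contradicts Step 1.
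\end{proof}

\subsection{Existence}\label{ssec-ex}
If $k+x<b$, the product torus $\{r_1=1,\ r_2=x\}$ lies in $E(a,b)$. Since $E(a,2a)\subset E(a,b)$, the next statement completes the proof of Theorem \ref{thm-2}.

\begin{theorem}
If $a>2$ and $x\geq2$, then $L(1,x)\hookrightarrow E(a,2a)$.
\end{theorem}

\begin{proof}
On each factor $\C$ we use polar coordinates $(r,t)$, where $z=\sqrt{r/\pi}\,e^{2\pi\ii t}$. Then $r\,dt$ is a primitive of the area form. Let $\ep=1/K$, where $K\geq5$ is an integer so large that $4+15\ep<2a$.

\medskip

\noindent{\it Step 1: an initial torus.} The half disk $H=\{r\leq2+\ep,\ {\rm Im}\,z\geq0\}$ has area $1+\ep/2$. Choose a smooth embedded circle $\Lambda$ in its interior which encloses area $1$. Note that $\Lambda$ and $-\Lambda$ are disjoint. For a small $\eta>0$, choose a smooth function $f:\R\to\R$ with $f(s+1)=f(s)+1$ and $0\leq f'\leq1+\ep$, such that $f(s)=0$ for $|s|\leq2\eta$ and $f(s)=\frac12$ for $|s-\frac12|\leq2\eta$.

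Let $L_0$ be the image of the embedding $\Lambda\times\R/\Z\to\C^2$ which sends $(z,s)$ to the point with
\[ z_1=e^{2\pi\ii f(s)}z,\qquad r_2=\ep+f'(s)\big(2+\ep-r(z)\big),\qquad t_2=s. \]
The form $r_1\,dt_1+r_2\,dt_2$ pulls back to the closed form
\[ (r\,dt)|_\Lambda+\big(\ep+(2+\ep)f'(s)\big)\,ds. \]
So $L_0$ is Lagrangian, and the classes $e_1=[\Lambda]$ and $\beta=[\R/\Z]$ have areas $1$ and $2+2\ep$.

Near $s=0$ the torus is the product of $\Lambda$ and an arc, so $\mu(e_1)=2$. Deforming $f$ linearly to the identity deforms $L_0$ through Lagrangian tori to one invariant under the Hopf action, with $\beta$ as an orbit. So $\mu(\beta)=4$. Finally, on $L_0$ we have
\begin{equation}\label{eq-ball}
r_1\leq2+\ep,\qquad r_2\geq\ep,\qquad r_1+r_2\leq\ep+(1+\ep)(2+\ep)\leq2+5\ep.
\end{equation}

\medskip

\noindent{\it Step 2: winding.} In the coordinates $(r_2,t_2)$, consider the rectangles
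\[ Q_0=\left[\tfrac\ep2,\,2+6\ep\right]\times\left[0,\tfrac12\right],\qquad Q_1=\left[\tfrac\ep4,\,2+13\ep\right]\times\left[-\eta,\tfrac12+\eta\right]. \]
Their areas satisfy $|Q_0|<1+3\ep$ and $|Q_1|>1+6\ep$. Let $R$ be the closed annulus between their boundaries. By \eqref{eq-ball}, the part of $L_0$ over $R$ is
\[ (\Lambda\times\gamma)\cup\big((-\Lambda)\times\gamma'\big),\qquad \gamma=\{\ep\}\times[-\eta,0],\quad \gamma'=\{\ep\}\times\left[\tfrac12,\tfrac12+\eta\right]. \]

The arc $\gamma$ joins the two boundary components of $R$. Replace it by an embedded arc in $R$ which agrees with $\gamma$ near its ends and spirals $\nu\geq1$ times counterclockwise around $R$. Since $\Lambda$ and $-\Lambda$ are disjoint, the result is an embedded Lagrangian torus
\[ L_1\subset L_0\cup(\Lambda\times R). \]
This operation raises $\mu(\beta)$ by $2\nu$. If the turns lie close to $\partial Q_i$, it raises $\Omega(\beta)$ by an amount close to $\nu|Q_i|$. Moving the turns continuously across $R$, we can therefore raise $\Omega(\beta)$ by exactly $\nu+\xi$, for any $\xi\in[3\nu\ep,6\nu\ep]$.

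Put $e_2=\beta-(\nu+1)e_1$. Then $(e_1,e_2)$ is a basis of $H_1(L_1;\Z)$, with
\[ \mu(e_2)=2,\qquad\Omega(e_2)=1+2\ep+\xi. \]
The intervals $[3\nu\ep,6\nu\ep]$ cover $[3\ep,\infty)$, and $x\geq1+5\ep$. So we can arrange that $\Omega(e_2)=x$.

\medskip

\noindent{\it Step 3: fitting into the ellipsoid.} For $0\leq i\leq2K+1$, the sets $H\cup\{r\leq i\ep\}$ are nested closed disks with piecewise smooth boundaries and areas $1+(i+1)\ep/2$. Enlarge them slightly to smooth closed disks $D_i$ of area less than $1+(i+2)\ep/2$, each in the interior of the next. By Moser's argument, there is a symplectic embedding $\sigma:D_{2K+1}\to\C$ which takes every $D_i$ to a round disk centered at $0$. Taking $i=0$ and $i=\lceil r(z)/\ep\rceil$, we get
\[ r(\sigma(z))<1+\ep\ \mbox{ for } z\in H,\qquad r(\sigma(z))<1+\frac{r(z)+3\ep}{2}\ \mbox{ for } r(z)\leq2+\ep. \]
So $\sigma\times{\rm id}$ maps $\Lambda\times R$ into $\{2r_1+r_2<4+15\ep\}$. By \eqref{eq-ball}, it maps $L_0$ into $\{2r_1+r_2<4+8\ep\}$. Hence it maps $L_1$ into $\{2r_1+r_2<2a\}=E(a,2a)$. Being a symplectic embedding of a contractible set, it preserves the area and Maslov classes.
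\end{proof}

\end{document}
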